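\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{\indent \sc Theorem}
\newtheorem{lemma}{\indent \sc Lemma}
\newtheorem{remark}{\indent \sc Remark}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A Short Proof of Efficiency in the Additive Transformation Model with Current Status Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Wang (2011) fitted the additive transformation model to current status data by B-splines, and showed that the estimated regression vector is asymptotically normal and semiparametric efficient. We give a short proof of this theorem and of the convergence rate on which it rests, for the same estimator and for all smoothness indices above $1/2$. The proof uses no entropy calculation, no Donsker theorem and no general theorem on M- or Z-estimators. One second moment bound controls every stochastic remainder. The argument remains valid when the estimate lies on the boundary of the sieve, and it gives the order of the remainder in the linear expansion.
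\end{abstract}

\noindent{\em Key Words:} B-spline; Contraction inequality; Current status data; Semiparametric efficiency; Transformation model

\section{Introduction}

Let a response $U$ be related to covariates $Z\in\mathbb R^l$ and $W\in[0,1]^d$ by
\begin{equation}\label{model}
H(U)=-Z'\beta-\sum_{j=1}^d h_j(W_j)+\epsilon .
\end{equation}
Here $H$ is an unknown increasing function, the $h_j$ are unknown smooth functions, and $\epsilon$ is independent of $(Z,W)$ with known distribution function $F$. Extreme value errors give the partly linear additive Cox model of \cite{h99}, and logistic errors give its proportional odds counterpart. With current status data one sees only $n$ independent copies of $X=(V,\Delta,Z,W)$, where $V$ is an examination time and $\Delta=1\{U\le V\}$.

Efficient estimation from such data was obtained by \cite{h96} for the Cox model, and by \cite{mk05} for (\ref{model}) with $d=1$. \cite{cw11}, hereafter CW, treated general $d$ by approximating $\log\dot H$ and the $h_j$ with splines. Their main result is that the estimate $\wh\beta$ is efficient. The proof establishes consistency, obtains a rate from bracketing entropy bounds, and then verifies the conditions of an abstract normality theorem by further entropy bounds and a Fr\'echet expansion. \cite{dn11} give a general sieve theorem of this kind, whose empirical process conditions must be checked in each model. \cite{llm21} study a penalized estimator for (\ref{model}), again through entropy calculations.

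In this paper we reprove the rate theorem and the efficiency theorem of CW (Theorems 1 and 2 of the arXiv version; their variance estimator is not discussed). We measure errors in the $L_2$ norm plus the $L_2$ norm of the derivative in $v$, the latter multiplied by the knot spacing. This simplifies the proof in three ways.
\begin{enumerate}
\item The sieve for $H$ is nonlinear, but in this norm its errors lie in a ball of a linear space. The Cauchy--Schwarz inequality and a variance calculation bound the noise on that ball. No other maximal inequality is needed.
\item Concavity of the log-likelihood then gives the rate directly, without a preliminary consistency proof and without peeling.
\item Efficiency follows from the sign of a directional derivative of the likelihood and a scalar Taylor expansion. We do not assume that the spline coefficients solve the score equations, which they need not do because the sieve is bounded.
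\end{enumerate}

Several ingredients are borrowed. Replacing chaining and peeling by contraction and convexity follows \cite{vdg07}. Norms of our type, and their eigenfunction expansions, are standard for penalized splines; see \cite{gq93} and \cite{hs21}. Moving a sieve estimate towards the truth shifted in the least favorable direction is an idea of \cite{s97}, and related devices for constrained estimators appear in \cite{h96} and \cite{kps23}. Lemma~\ref{norms}(ii) uses the bubble function argument of finite element analysis \citep{v94}. Lemma~\ref{smooth} follows \cite{mk05} and CW. The operator in Lemma~\ref{direction} is a weighted spline operator of Durrmeyer type; compare \cite{c91}. Our contribution is to use these tools to handle the nonlinear, bounded sieve of CW.

Section~\ref{est} sets out the conditions and the estimator. Sections~\ref{rate} and~\ref{weak} state the two theorems, and the Appendix proves them.

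\section{The B-spline Estimator}\label{est}

\subsection{Assumptions}

We write $\pp_n$ for the empirical measure, $P$ for the law of $X$, and $a^{\otimes2}=aa'$. The norms of $L_2(P)$ and of Lebesgue $L_2$ are $\|\cdot\|$ and $\|\cdot\|_2$, and $|\cdot|$ is the Euclidean norm. Constants implied by $\lesssim$ and $\asymp$ are nonrandom and free of $n$. For $r=J+\gamma$, with $J$ an integer and $0<\gamma\le1$, the class $C^r$ consists of the functions whose $J$th derivative is H\"older continuous with exponent $\gamma$.

\begin{enumerate}
\item[M1.] Given $(Z,W)$, the variables $U$ and $V$ are independent.
\item[M2.] $Z$ is bounded. The pair $(V,W)$ takes values in a rectangle $[l_v,u_v]\times[0,1]^d$, on which it has a density bounded away from zero and infinity.
\item[M3.] The matrix $E\{Z-E(Z|V,W)\}^{\otimes2}$ is positive definite.
\item[M4.] The density $f=\dot F$ is positive on $\mathbb R$, and $f,\dot f,\ddot f$ are bounded. Both $f^2-\dot fF$ and $f^2+\dot f(1-F)$ are positive everywhere.
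\end{enumerate}
These are the conditions of CW, except that M2 does not ask $Z$ to have a density.

\subsection{Estimation Framework}

For $\alpha=(\beta,\mu,g,h_1,\ldots,h_d)$, put
\[
H(v)=\mu+\int_{l_v}^ve^{g(s)}ds,\qquad \theta(z,v,w)=\beta'z+H(v)+\sum_{j=1}^dh_j(w_j).
\]
True values carry the subscript $0$. By M1, $P(\Delta=1|Z,V,W)=F(\theta_0)$, so the log-likelihood of one observation is $q(\Delta,\theta)$, where
\[
q(\delta,t)=\delta\log F(t)+(1-\delta)\log\{1-F(t)\}.
\]
By M4, $q$ is concave in $t$. On bounded sets its first three derivatives are bounded and $-\ddot q\asymp1$.

The pair $(\beta_0,\mu_0)$ lies in a bounded open set $\mathcal B$. For $j=0,\ldots,d$, let $\mathcal S_j$ be a spline space of dimension $K_j$ and fixed degree $d_j\ge r_j-1$, on $[l_v,u_v]$ if $j=0$ and on $[0,1]$ otherwise.
\begin{enumerate}
\item[P1.] For $j\ge1$, $h_{j0}\in C^{r_j}$ with $r_j>1/2$, and $\int h_{j0}=0$. The sieve is $\mathcal H_{jn}=\{h\in\mathcal S_j:\|h\|_\infty\le c_j,\ \int h=0\}$.
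\item[P2.] $g_0\in C^{r_0}$ with $r_0>1/2$. The sieve is $\mathcal G_n=\{g\in\mathcal S_0:\|g\|_\infty\le c_0\}$.
\end{enumerate}
The estimate $\wh\alpha$ is any maximizer of $\pp_nq(\Delta,\theta)$ over $\mathcal A_n=\overline{\mathcal B}\times\mathcal G_n\times\prod_j\mathcal H_{jn}$.

\begin{remark}\label{conv}\rm
Three conventions that CW leave implicit are in force throughout.

(a) The knot intervals of $\mathcal S_j$ have lengths $\asymp1/K_j$.

(b) The bounds exceed the truth: $\|g_0\|_\infty<c_0$ and $\|h_{j0}\|_\infty<c_j$. CW regard the values of the $c_j$ as immaterial. Remark~\ref{sharp} shows that their efficiency theorem can fail without (b).

(c) CW carry the intercept $\mu$ as the coefficient of a constant covariate. That covariate must be left out of $Z$ in M3 and in the efficiency theorem, since otherwise both M3 and the invertibility of the information fail. We therefore keep $\mu$ inside $H$. Remark~\ref{known} covers the model with $\mu$ fixed at zero.
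\end{remark}

\section{Consistency and Rate of Convergence}\label{rate}

Define
\[
d(\alpha,\alpha_0)=|\beta-\beta_0|+\|H-H_0\|_2+\sum_{j=1}^d\|h_j-h_{j0}\|_2,\qquad
\rho_n=\max_{0\le j\le d}\Big\{K_j^{-r_j}\vee\sqrt{K_j/n}\Big\},
\]
and let $r=\min_{0\le j\le d}r_j$.

\begin{theorem}\label{thm1}
Under M1--M4 and P1--P2, $d(\wh\alpha,\alpha_0)=O_P(\rho_n)$. In particular, $\wh\alpha$ is consistent if $K_j\to\infty$ and $K_j/n\to0$ for all $j$, and $d(\wh\alpha,\alpha_0)=O_P(n^{-r/(2r+1)})$ if $K_j\asymp n^{1/(2r_j+1)}$.
\end{theorem}

The proof also gives $\|\wh g-g_0\|_2=O_P(K_0\rho_n)$. This bound does not tend to zero when $r_0\le1$, so we cannot conclude that $\wh g$ is interior to $\mathcal G_n$. The argument of CW uses the score equations for $g$, which hold at interior points. Lemma~\ref{direction} replaces that step.

\section{Weak Convergence of the Regression Estimate}\label{weak}

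Let $Q_\theta=\dot q(\Delta,\theta)$ and $Q_0=Q_{\theta_0}$. Conditionally on $(Z,V,W)$, the variable $Q_0$ has mean zero, and both $Q_0^2$ and $-\ddot q(\Delta,\theta_0)$ have mean
\[
\omega=\frac{f^2(\theta_0)}{F(\theta_0)\{1-F(\theta_0)\}}\asymp1 .
\]
Let $\wt P$ be the law of $(Z,V,W)$ with $d\wt P\propto\omega\,dP$. Write $\wt E$ for its expectation and $\wt p(\cdot|\cdot)$ for its conditional densities.

Let $\mathcal T$ be the space of sums $u_0(v)+\sum_ju_j(w_j)$ with square integrable terms and $\int u_j=0$ for $j\ge1$. It is closed in $L_2(\wt P)$ by Lemma~\ref{norms}(i). The score for $\beta$ is $Q_0Z$, and the nuisance scores are dense in $Q_0\mathcal T$. Let
\[
m=A(v)+\sum_{j=1}^db_j(w_j)
\]
be the coordinatewise projection of $Z$ onto $\mathcal T$ in $L_2(\wt P)$. The efficient score and information are then
\[
\wt\ell_{\beta_0}=Q_0\wt Z,\qquad \wt I_0=E(\omega\wt Z^{\otimes2}),\qquad\mbox{where }\wt Z=Z-m.
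\]
This is the efficient score of CW, because $A(V)=\wt E\{Z-\sum_jb_j(W_j)|V\}$.

Their two remaining conditions read as follows.
\begin{enumerate}
\item[M5.] For $1\le j\le d$, the functions $\wt E(Z|W_j=w_j)$, $\wt p(v|w_j)$ and $\wt p(w_i|w_j)$, $i\ne j$, are $C^{r_j}$ in $w_j$, uniformly in the other argument.
\item[M6.] The functions $\wt E(Z|V=v)$ and $\wt p(w_j|v)$ are $C^{r_0+1}$ in $v$, uniformly in the other argument.
\end{enumerate}
In the notation of CW these five functions are $\Pi_jD$, $Sf$, $Tf$, $\Pi_aD$ and $Uf$. They are bounded by M2, so a uniform bound on the H\"older constant of the top derivative also bounds all the derivatives.

\begin{theorem}\label{thm2}
Assume M1--M6 and P1--P2. Then $\wt I_0$ is invertible and, whenever $\rho_n\to0$,
\begin{equation}\label{bahadur}
\wh\beta-\beta_0=\wt I_0^{-1}\pp_n\wt\ell_{\beta_0}+O_P(\rho_n^2).
\end{equation}
If $K_j\asymp n^{1/(2r_j+1)}$, then $\rho_n^2\asymp n^{-2r/(2r+1)}=o(n^{-1/2})$, and hence
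\begin{equation}\label{clt}
\sqrt n(\wh\beta-\beta_0)=\frac1{\sqrt n}\sum_{i=1}^n\wt I_0^{-1}\wt\ell_{\beta_0}(X_i)+o_P(1)\overset{d}{\longrightarrow}N(0,\wt I_0^{-1}).
\end{equation}
\end{theorem}

Statement (\ref{clt}) is the theorem of CW. By (\ref{bahadur}), it holds more generally whenever $n^{1/(4r_j)}\ll K_j\ll n^{1/2}$ for all $j$.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

\subsection*{Preliminary Lemmas}

We quote two textbook facts.
\begin{enumerate}
\item[(S)] \citep[Chapters IX and XII]{db01} For each $\phi\in C^{r_j}$ there is $p\in\mathcal S_j$ with $\|p-\phi\|_\infty\lesssim K_j^{-r_j}$. The B-splines spanning $\mathcal S_j$ are nonnegative and sum to one, and each is supported on at most $d_j+1$ adjacent knot intervals.
\item[(C)] (Symmetrization and contraction: \citealp[Lemma 2.3.1]{vw96}; \citealp[Theorem 4.12]{lt91}.) Let $\varphi(x,t)$ be $L$-Lipschitz in $t$ with $\varphi(x,0)=0$. Put $\nu(u)=n^{-1}\sum_i\varepsilon_iu(X_i)$, where the $\varepsilon_i$ are independent random signs. Then, over any class of functions $u$,
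\[
E\sup_u|(\pp_n-P)\varphi(X,u(X))|\le4L\,E\sup_u|\nu(u)|.
\]
\end{enumerate}
If $\int\phi=0$ in (S), we may take $\int p=0$ by subtracting a constant. Let $\alpha_n=(\beta_0,\mu_0,g_n,h_{1n},\ldots,h_{dn})$ be the resulting approximation of $\alpha_0$, with associated functions $H_n$ and $\theta_n$. Then $\|\theta_n-\theta_0\|_\infty\lesssim\rho_n$. By Remark~\ref{conv}(b), $\alpha_n\in\mathcal A_n$ once $\rho_n$ is small enough.

Let $\mathcal L_n$ be the linear span of the coordinates of $z$ and, for $j\ge1$, of $h_{j0}(w_j)$, the coordinates of $b_j(w_j)$, and the splines in $w_j$ with integral zero. Its dimension is $\lesssim\max_jK_j$. Let $\mathcal U_n$ be the space of functions $u=u_0(v)+u_*$ with $u_0$ Lipschitz and $u_*\in\mathcal L_n$, and set
\[
N(u)=\|u\|+K_0^{-1}\|\dot u_0\|_2 .
\]
For $\alpha\in\mathcal A_n$, the difference $\theta-\theta_0$ belongs to $\mathcal U_n$ and is uniformly bounded.

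\begin{lemma}\label{norms}
(i) If $u=a'z+u_0(v)+\sum_{j=1}^du_j(w_j)$ with $\int u_j=0$ for $j\ge1$, then $\|u\|\asymp|a|+\sum_{j=0}^d\|u_j\|_2$.

(ii) For all $\alpha\in\mathcal A_n$, $N(\theta-\theta_0)\lesssim\|\theta-\theta_0\|+\rho_n$.
\end{lemma}
\noindent{\bf Proof:} (i) By M3, $\|u\|^2\ge E\,\mathrm{Var}(a'Z|V,W)\gtrsim|a|^2$, and so $\|u-a'z\|\lesssim\|u\|$. The $u_j$ are orthogonal for Lebesgue measure on the rectangle, so M2 gives $\|u-a'z\|^2\asymp\sum_{j\ge0}\|u_j\|_2^2$. The reverse bound is the triangle inequality.

(ii) Put $y=H-H_n$ and $p=g-g_n$. By the mean value theorem, $\dot y=\xi p$ for a positive function $\xi\asymp1$. On a knot interval $I=[s,t]$, let $\zeta(v)=(v-s)(t-v)/(t-s)^2$. On $I$, $p$ is a polynomial of degree at most $d_0$. Rescaling $I$ to $[0,1]$ and using the equivalence of norms on such polynomials, we get
\[
\int_Ip^2\lesssim\int_Ip^2\zeta\lesssim\int_I\dot y\,p\zeta=-\int_Iy\,\frac{d(p\zeta)}{dv}\lesssim K_0\Big(\int_Iy^2\int_Ip^2\Big)^{1/2}.
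\]
Thus $\int_Ip^2\lesssim K_0^2\int_Iy^2$, and summing over $I$ gives $\|\dot y\|_2\lesssim K_0\|y\|_2$. Finally, $\|y\|_2\lesssim\|\theta-\theta_0\|+\rho_n$ by (i), and $\|\dot H_n-\dot H_0\|_2\lesssim\rho_n$. $\Box$

\begin{lemma}\label{noise}
Fix $M<\infty$. Let $\varphi(x,0)=0$, and let $\varphi(x,t)$ be Lipschitz in $t\in[-M,M]$, uniformly in $x$. Then, uniformly in $\tau>0$,
\[
E\sup\big\{|(\pp_n-P)\varphi(X,u(X))|:\ u\in\mathcal U_n,\ \|u\|_\infty\le M,\ N(u)\le\tau\big\}\lesssim\tau\rho_n .
\]
\end{lemma}
\noindent{\bf Proof:} Continue $\varphi$ as a constant in $t$ beyond $\pm M$. By (C), it suffices to bound $E\sup|\nu(u)|$. Let $N(u)\le\tau$, so that $\|u_0\|_2+\|u_*\|\lesssim\tau$ by Lemma~\ref{norms}(i). Expand $u_*$ in an $L_2(P)$-orthonormal basis $\{e_k\}$ of $\mathcal L_n$. Expand $u_0=\sum_{k\ge0}a_k\phi_k$ in the orthonormal cosine basis of $[l_v,u_v]$; the series converges uniformly. The sine coefficients of $\dot u_0$ are a fixed multiple of $ka_k$, so $\sum_k(1+k^2/K_0^2)a_k^2\lesssim\tau^2$. By the Cauchy--Schwarz inequality,
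\[
\nu(u)^2\lesssim\tau^2\Big\{\sum_k\nu(e_k)^2+\sum_{k\ge0}\frac{\nu(\phi_k)^2}{1+k^2/K_0^2}\Big\}.
\]
The braces do not involve $u$. Since $E\nu(e)^2=\|e\|^2/n$ for every function $e$, their mean is $\lesssim(\dim\mathcal L_n+K_0)/n\lesssim\rho_n^2$. $\Box$

\begin{lemma}\label{smooth}
Under M5--M6, $A\in C^{r_0+1}$ and $b_j\in C^{r_j}$.
\end{lemma}
\noindent{\bf Proof:} The normal equations $\wt E(\wt Z|V)=0$ and $\wt E(\wt Z|W_j)=0$ say that
\begin{align*}
A(v)&=\wt E(Z|V=v)-\sum_j\int b_j(w_j)\,\wt p(w_j|v)\,dw_j,\\
b_j(w_j)&=\wt E(Z|W_j=w_j)-\int A(v)\,\wt p(v|w_j)\,dv-\sum_{i\ne j}\int b_i(w_i)\,\wt p(w_i|w_j)\,dw_i .
\end{align*}
Since $A$ and the $b_i$ are integrable, the uniform bounds on the derivatives and H\"older constants of the kernels pass through the integrals. $\Box$

\medskip
The last lemma is deterministic. It shows that, from any point of the sieve, $H$ can be moved approximately towards any smooth target that respects the bound strictly.

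\begin{lemma}\label{direction}
Let $\kappa=e^{-2c_0}$, and fix $g^*\in C^{r_0}$ with $\|g^*\|_\infty<c_0$. For all large $K_0$ and every $\wh g\in\mathcal G_n$, there is $g\in\mathcal G_n$ such that
\[
\int_{l_v}^ve^{\wh g}(g-\wh g)=\kappa\int_{l_v}^v(e^{g^*}-e^{\wh g})+R(v),
\]
where $\|R\|_\infty\lesssim1$ and $N(R)\lesssim K_0^{-1}\|\wh g-g_0\|_2+\rho_n$.
\end{lemma}
\noindent{\bf Proof:} If $g$ were not required to be a spline, the choice $\psi=\wh g+\kappa(e^{g^*-\wh g}-1)$ would give $R=0$. By the mean value theorem, $\psi=(1-t)\wh g+tg^*$ for a function $t$ with values in $[\kappa^2,1]$. Hence
\[
\|\psi\|_\infty\le c_0-\eta,\qquad \eta=\kappa^2(c_0-\|g^*\|_\infty)>0 .
\]
To turn $\psi$ into a spline we average locally. With $B_k$ the B-splines of $\mathcal S_0$ and $d\wh H=e^{\wh g}dv$, let
\[
D\chi=\sum_kB_k\,\frac{\int B_k\chi\,d\wh H}{\int B_k\,d\wh H}\in\mathcal S_0 .
\]
By (S), the kernel of $D$ with respect to $d\wh H$ is symmetric and nonnegative, integrates to one, and vanishes at distances greater than some $\lambda\asymp1/K_0$ from the diagonal. So $D$ is self-adjoint in $L_2(d\wh H)$, and it is a contraction in both that norm and the supremum norm.

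The function $\psi_0=g_0+\kappa(e^{g^*-g_0}-1)$ is in $C^{r_0}$. Choose $p\in\mathcal S_0$ with $\|p-\psi_0\|_\infty\lesssim K_0^{-r_0}$, and put
\[
\chi=\psi-p,\qquad g=p+D\chi=D\psi+(p-Dp).
\]
As $\psi_0$ is uniformly continuous, $\|p-Dp\|_\infty\le2\|p-\psi_0\|_\infty+\|\psi_0-D\psi_0\|_\infty\to0$, uniformly in $\wh g$. Thus $g\in\mathcal G_n$ for large $K_0$. Since $g-\psi=D\chi-\chi$,
\[
R(v)=\int_{l_v}^v(g-\psi)\,d\wh H=\int\chi\,\big(D1_{[l_v,v]}-1_{[l_v,v]}\big)\,d\wh H .
\]
The first form shows that $\|R\|_\infty\lesssim1$ and $\|\dot R\|_2\lesssim\|\chi\|_2$. In the second form, the bracket is at most one in absolute value and vanishes outside $[v-\lambda,v+\lambda]$. So $|R(v)|\lesssim\int_{|s-v|\le\lambda}|\chi(s)|\,ds$, which gives $\|R\|_2\lesssim\|\chi\|_2/K_0$. It remains to note that $\|\chi\|_2\le\|\psi-\psi_0\|_2+\|\psi_0-p\|_2\lesssim\|\wh g-g_0\|_2+K_0^{-r_0}$. $\Box$

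\subsection*{Proof of Theorem~\ref{thm1}}

Since $d(\wh\alpha,\alpha_0)$ is bounded, we may suppose that $\rho_n$ is small enough for $\alpha_n$ to lie in $\mathcal A_n$. Put $\wh u=\wh\theta-\theta_0$ and $u_n=\theta_n-\theta_0$, both bounded by some constant $M$. Let
\[
\mm_n(u)=\pp_n\{q(\Delta,\theta_0+u)-q(\Delta,\theta_0)\},\qquad \mm(u)=E\,\mm_n(u).
\]
Taylor's formula gives $-\mm(u)\asymp\|u\|^2$ for $\|u\|_\infty\le M$. For a large number $L$, let $S$ be the supremum of $|\mm_n-\mm|$ over the set of $u\in\mathcal U_n$ with $\|u\|_\infty\le M$ and $N(u)\le L\rho_n$. This set contains $u_n$ by Lemma~\ref{norms}(ii), and $ES\lesssim L\rho_n^2$ by Lemma~\ref{noise}.

Suppose that $N(\wh u)>L\rho_n$, and choose $t\in(0,1)$ with $N(t\wh u)=L\rho_n$. Lemma~\ref{norms}(ii), multiplied by $t$, gives $\|t\wh u\|\gtrsim L\rho_n$ for large $L$. Since $\mm_n$ is concave and vanishes at zero,
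\[
\mm_n(t\wh u)\ge t\,\mm_n(\wh u)\ge t\,\mm_n(u_n)\ge-|\mm_n(u_n)|.
\]
Therefore
\[
L^2\rho_n^2\lesssim-\mm(t\wh u)\le2S+|\mm(u_n)|\lesssim S+\rho_n^2,
\]
with constants free of $L$. By Markov's inequality, this event has probability $\lesssim1/L$ for large $L$. We conclude that
\begin{equation}\label{Nrate}
N(\wh u)=O_P(\rho_n).
\end{equation}
The theorem now follows from Lemma~\ref{norms}(i). Also $\|\wh g-g_0\|_2\lesssim\|e^{\wh g}-e^{g_0}\|_2\le K_0N(\wh u)$. $\Box$

\subsection*{Proof of Theorem~\ref{thm2}}

Lemma~\ref{norms}(i) gives $a'\wt I_0a\asymp\|a'\wt Z\|^2\gtrsim|a|^2$, so $\wt I_0$ is invertible. Define the linear functional
\[
\Lambda(u)=\pp_n(Q_{\wh\theta}\,u).
\]
Call a random $u\in\mathcal U_n$ {\em small} if $\|u\|_\infty\lesssim1$ and $N(u)=O_P(\rho_n)$. By (\ref{Nrate}), $\wh u$ is small. By Lemma~\ref{noise}, $(\pp_n-P)\varphi(X,u)=O_P(\rho_n^2)$ for every small $u$. Take $\varphi=Q_0t$ and $\varphi=t^2$, and use $P(Q_0u)=0$ and $|Q_{\wh\theta}-Q_0|\lesssim|\wh u|$. This gives
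\begin{equation}\label{small}
|\Lambda(u)|\lesssim|\pp_n(Q_0u)|+\pp_n\wh u^2+\pp_nu^2=O_P(\rho_n^2)\qquad\mbox{for small }u.
\end{equation}

We first show that $\Lambda(\wt Z)=O_P(\rho_n^2)$. The function $\wh H-H_0$ has a bounded Lipschitz constant and tends to zero in $L_2$, hence uniformly, in probability. So $(\wh\beta,\wh\mu)$ lies in the open set $\mathcal B$ with probability tending to one. On that event,
\begin{equation}\label{score}
\Lambda(Z)=0,\qquad\Lambda(1)=0 .
\end{equation}
Fix one coordinate of $m$, and write it again as $A+\sum_jb_j$. By Lemma~\ref{smooth} and Remark~\ref{conv}(b), there is a constant $s>0$ such that, for both $\sigma=s$ and $\sigma=-s$, the functions
\[
g^*=\log(e^{g_0}+\sigma\dot A)\in C^{r_0},\qquad h_j^*=h_{j0}+\sigma b_j\in C^{r_j}
\]
satisfy $\|g^*\|_\infty<c_0$ and $\|h_j^*\|_\infty<c_j$. For large $n$, take $g$ and $R$ from Lemma~\ref{direction}, and use (S) to pick $h_{jn}^*\in\mathcal H_{jn}$ with $\|h_{jn}^*-h_j^*\|_\infty\lesssim\rho_n$. Keep $(\wh\beta,\wh\mu)$ fixed, and move the other components along
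\[
\wh g+t(g-\wh g),\qquad \wh h_j+t\kappa(h_{jn}^*-\wh h_j),\qquad0\le t\le1 .
\]
The path stays in $\mathcal A_n$, because $\mathcal G_n$ and $\mathcal H_{jn}$ are convex. By Lemma~\ref{direction}, the derivative of $\theta$ along it at $t=0$ is
\begin{equation}\label{path}
\dot\theta=\kappa\sigma m+\Big\{R+\kappa\sum_j(h_{jn}^*-h_j^*)-\kappa\wh u\Big\}+\kappa(\wh\beta-\beta_0)'z+\kappa(\wh H-H_0-\sigma A)(l_v).
\end{equation}
Since $\wh\alpha$ is a maximizer, $\Lambda(\dot\theta)\le0$. The term in braces is small, because $N(R)\lesssim N(\wh u)+\rho_n$. By (\ref{score}), $\Lambda$ annihilates the last two terms. So (\ref{small}) yields $\sigma\Lambda(m)\le O_P(\rho_n^2)$ for both signs of $\sigma$. Hence $\Lambda(m)=O_P(\rho_n^2)$, and $\Lambda(\wt Z)=O_P(\rho_n^2)$ by (\ref{score}).

We next linearize $\Lambda$. For a fixed bounded function $y$ of $(z,v,w)$,
\begin{align}
\Lambda(y)&=\pp_n(Q_0y)+P\{(Q_{\wh\theta}-Q_0)y\}+(\pp_n-P)\{(Q_{\wh\theta}-Q_0)y\}\nonumber\\
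&=\pp_n(Q_0y)-P(\omega y\wh u)+O_P(\rho_n^2).\label{linear}
\end{align}
Here Taylor's formula handles the second term, with error $\lesssim\|\wh u\|^2$, and Lemma~\ref{noise} with $\varphi=y(Q_{\theta_0+t}-Q_0)$ handles the third. Apply (\ref{linear}) to the coordinates of $\wt Z$, which are bounded by Lemma~\ref{smooth}. As $\wt Z$ is orthogonal to $\mathcal T$ in $L_2(\wt P)$, we have $P(\omega\wt Z\wh u)=\wt I_0(\wh\beta-\beta_0)$. This proves (\ref{bahadur}), and (\ref{clt}) follows from the central limit theorem. $\Box$

\begin{remark}\label{known}\rm
Suppose that $\mu$ is fixed at $\mu_0=0$. The proof of Theorem~\ref{thm1} is unchanged. In Theorem~\ref{thm2}, the equation $\Lambda(1)=0$ served only to remove the constant in (\ref{path}), which now equals $-\kappa\sigma A(l_v)$. CW define the efficient score through a minimizer $a^\dag$ with $A(v)=\int_{l_v}^va^\dag dH_0$. Under their definition the constant is therefore zero, and the proof applies.
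\end{remark}

\begin{remark}\label{sharp}\rm
Theorem~\ref{thm2} can fail if $\|g_0\|_\infty=c_0$. Take $l=d=1$, $g_0\equiv c_0$ and $K_j\asymp n^{1/(2r_j+1)}$. Choose the design so that $\wt P$ has density $1+(z-\frac12)(v-\frac12)$ on $[0,1]^3$. Then M2, M3, M5 and M6 hold, and $m=\frac12+(v-\frac12)/12$. With $g_n=g_0$, the proofs of (\ref{Nrate}), (\ref{score}) and (\ref{linear}) are unchanged. Let $y=z-\frac12$. Since $\wh H-H_0$ is nonincreasing, $P\{\omega y(\wh H-H_0)\}\le0$, and so (\ref{score}) and (\ref{linear}) give
\[
\pp_n(Q_0y)\le P(\omega y^2)(\wh\beta-\beta_0)+o_P(n^{-1/2}).
\]
If (\ref{clt}) held, we would have $\sqrt n\,\pp_n[Q_0\{y-P(\omega y^2)\wt I_0^{-1}\wt Z\}]\le o_P(1)$. This contradicts the central limit theorem, because $y$ is not a multiple of $\wt Z$.
\end{remark}

\end{document}
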